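\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\PS}{\Omega_{PS}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title[Hypomonotonicity of the normal cone]{A short proof of Ivanov's theorems on hypomonotonicity of the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.\,M.~Ivanov compared proximal smoothness of a set with hypomonotonicity of its normal cone in uniformly convex and uniformly smooth Banach spaces. We give short proofs of his three theorems. The hardest implication is reduced to one inequality, obtained by testing on sets defined by two linear functionals. Two examples show that one of the theorems needs hypotheses which are used in the original proof but omitted from its statement.
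\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space with $\dim X\ge2$, and $A\subset X$ is nonempty and closed. We write $\pr{p}{x}$ for the pairing of $X^*$ with $X$, and put
\[
d(x)=\inf_{a\in A}\norm{x-a},\qquad P_A(x)=\{a\in A:\ \norm{x-a}=d(x)\}.
\]

\begin{definition}
The class $\PS(R)$ of \emph{proximally smooth sets with constant $R>0$} consists of those $A$ for which $d$ is continuously differentiable on
\[
U(R,A)=\{x\in X:\ 0<d(x)<R\}.
\]
\end{definition}

\begin{definition}
The (Fr\'echet) \emph{normal cone} $N(x,A)$ at $x\in A$ consists of all $p\in X^*$ such that $\pr{p}{z-x}\le o(\norm{z-x})$ as $z\to x$, $z\in A$. Its elements of norm one are called \emph{unit normals}.
\end{definition}

In a Hilbert space, $A\in\PS(R)$ exactly when
\[
\pr{p_2-p_1}{x_2-x_1}\ge-\norm{x_2-x_1}^2/R
\]
for all unit normals $p_i$ at points $x_i\in A$; see \cite{CSW,PRT}. Extensions to Banach spaces were obtained by Bernard, Thibault and Zlateva \cite{BTZ1,BTZ2}. G.\,M.~Ivanov \cite{Iv} replaced the square by a function $\psi$ and asked for which $\psi$ each of the two implications survives. His answers are Theorems \ref{T1}--\ref{T3} below.

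The proofs in \cite{Iv} rely on the moduli of supporting convexity and smoothness and on an approximate mean value lemma. The hardest implication also needs planes with a prescribed modulus of smoothness, John ellipsoids, and several lemmas which transfer a planar example to $X$. We use none of these. The main new step is Lemma~\ref{Ltest}, where the example is given by a single formula in $X$ itself.

Several ingredients are borrowed. The implication $2\Rightarrow1$ in Theorem~\ref{T1} is proved as in \cite{Iv}, and the test set for its converse comes from there too. Lemma~\ref{Lball} is known \cite{BI,II}; we include a proof based on Vlasov's idea of almost convexity \cite{Vl}. The plan of Section~\ref{Ssuf}, to pass from hypomonotonicity to continuity of the metric projection and then to smoothness of $d$, goes back to \cite{PRT,BTZ1}, and its last step is classical (cf.\ \cite{Fi}).

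\section{Main results}

From now on $X$ is \emph{uniformly convex and uniformly smooth}. This means that the moduli
\begin{align*}
\delta_X(\e)&=\inf\bigl\{1-\tfrac12\norm{x+y}:\ \norm{x},\norm{y}\le1,\ \norm{x-y}\ge\e\bigr\},\\
\rho_X(\tau)&=\sup\bigl\{\tfrac12(\norm{x+w}+\norm{x-w})-1:\ \norm{x}=1,\ \norm{w}=\tau\bigr\}
\end{align*}
satisfy $\delta_X>0$ on $(0,2]$ and $\rho_X(\tau)=o(\tau)$ at zero. The notation $f\asymp g$ means that $f=O(g)$ and $g=O(f)$ at zero.

Let $\M$ be the class of convex Lipschitz functions $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. For such $\psi$, both $\psi(t)$ and $\psi(t)/t$ are nondecreasing. A function $f\ge0$ satisfies the \emph{Figiel condition} if, for some $K,\e>0$,
\[
f(s)/s^2\le Kf(t)/t^2\qquad(0<t\le s<\e).
\]
The functions in $\M$ with this property form the class $\M_2$.

\begin{definition}\label{Dhyp}
The class $\Omega_N^\psi(R)$ consists of those $A$ for which
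\begin{equation}\label{hyp}
\pr{p_2-p_1}{x_2-x_1}\ge-R\,\psi\bigl(\norm{x_2-x_1}/R\bigr)
\end{equation}
whenever $x_1,x_2\in A$ and $p_i$ is a unit normal at $x_i$.
\end{definition}

\begin{theorem}\label{T1}
For $\psi\in\M$ the following are equivalent:
\begin{enumerate}
\item for some $k>0$ we have $\PS(R)\subset\Omega_N^{k\psi}(R)$ for all $R>0$;
\item $\rho_X=O(\psi)$ at zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
For $\psi\in\M$ consider the statements:
\begin{enumerate}
\item for some $k>0$ we have $\Omega_N^{k\psi}(R)\subset\PS(R)$ for all $R>0$;
\item $\psi=O(\delta_X)$ at zero.
\end{enumerate}
Then $2\Rightarrow1$. If $\psi\in\M_2$, the two statements are equivalent.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $\Omega_N^{k_1\psi}(R)\subset\PS(R)\subset\Omega_N^{k_2\psi}(R)$ for some $\psi\in\M$ and $k_1,k_2,R>0$. Then $\delta_X(t)\asymp\rho_X(t)\asymp t^2$, and $X$ is isomorphic to a Hilbert space.
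\end{theorem}

\begin{remark}\label{Rdiff}
Our wording differs from the arXiv version of \cite{Iv} in two places. Neither change can be avoided.

(a) There \eqref{hyp} is imposed only for $\norm{x_1-x_2}\le\e$, with $\e$ depending on $A$, although the proof of $2\Rightarrow1$ in Theorem~\ref{T2} applies it to distant points. With this local definition that implication is false (Example~\ref{E1}). Our proofs of Theorems \ref{T1} and \ref{T3}, and of $1\Rightarrow2$ in Theorem~\ref{T2}, are valid for both definitions.

(b) There the equivalence in Theorem~\ref{T2} is stated for $\psi\in\M$, but the last step of the proof assumes $\psi\in\M_2$. With Definition~\ref{Dhyp} the equivalence fails for general $\psi\in\M$ (Example~\ref{E2}).
\end{remark}

The dilation $A\mapsto RA$ carries each class with constant $1$ onto the same class with constant $R$. We therefore take $R=1$ in all proofs and write $U=U(1,A)$.

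\section{Preliminaries}

For $x\ne0$ let $Jx$ be the unique unit functional with $\pr{Jx}{x}=\norm{x}$. It is the Fr\'echet derivative of the norm at $x$, and it depends continuously on $x$. By reflexivity, every unit functional equals $Ju$ for some unit vector $u$. If $u\notin A$ and $x\in P_A(u)$, then for $z\in A$
\[
0\le\norm{u-z}-\norm{u-x}=-\pr{J(u-x)}{z-x}+o(\norm{z-x}),
\]
so that
\begin{equation}\label{near}
J(u-x)\in N(x,A).
\end{equation}
We use the following classical results.

\begin{known}[Stechkin \cite{St}]\label{KS}
The points $u$ with $P_A(u)\ne\emptyset$ are dense in $X$.
\end{known}

\begin{known}[Ekeland \cite{Ek}]\label{KE}
Let $\varphi$ be bounded and continuous on a closed set $B\subset X$, let $w\in B$ and $\theta>0$. Then some $w'\in B$ satisfies
\[
\varphi(w')\ge\varphi(w)+\theta\norm{w'-w},\qquad
\varphi(y)\le\varphi(w')+\theta\norm{y-w'}\quad(y\in B).
\]
\end{known}

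\begin{known}[see {\cite[Section 1.e]{LT}} and \cite{Kw}]\label{KM}\leavevmode
\begin{enumerate}
\item[(i)] $\delta_X(t)\le1-\sqrt{1-t^2/4}$ and $\rho_X(t)\ge\sqrt{1+t^2}-1$.
\item[(ii)] $\rho_X$ satisfies the Figiel condition.
\item[(iii)] If $\delta_X(t)\asymp\rho_X(t)\asymp t^2$, then $X$ has cotype $2$ and type $2$, and hence is isomorphic to a Hilbert space.
\end{enumerate}
\end{known}

\begin{lemma}\label{Lball}
Let $A\in\PS(1)$, $x\in A$, $\norm{u}=1$ and $Ju\in N(x,A)$. Then $d(x+u)\ge1$.
\end{lemma}

\begin{proof}
The function $d$ is $1$-Lipschitz and decreases at unit speed along a segment leading to a nearest point. By Theorem~\ref{KS} and the continuity of $d'$, we get $\norm{d'}=1$ on $U$.

Fix $r\in(0,1)$, put $w=x+tu$, and let $t\to0+$. If $z\in A$ and $\norm{w-z}\le t$, then $\norm{z-x}\le2t$ and so $\norm{w-z}\ge t-\pr{Ju}{z-x}\ge t-o(t)$. Hence $t-o(t)\le d(w)\le t$.

Apply Theorem~\ref{KE} to $d$ on the closed ball with centre $w$ and radius $r$, with $\theta=1-t^2$. For small $t$ the point $w'$ lies in $U$, since $0<d(w)\le d(w')\le t+r<1$. It is not interior to the ball, because $\norm{d'(w')}=1>\theta$. Thus $w'=w+rv_t$ with $\norm{v_t}=1$, and
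\[
r+t-o(t)\le d(x+tu+rv_t)\le\norm{tu+rv_t}\le t\norm{u+v_t}+r-t .
\]
It follows that $\norm{u+v_t}\to2$, so $v_t\to u$ by uniform convexity. In the limit $d(x+ru)\ge r$. Now let $r\to1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\noindent\textbf{Proof of $2\Rightarrow1$.}
Let $A\in\PS(1)$, let $p=Ju$ with $\norm u=1$ be a unit normal at $x$, and let $w=z-x$ with $z\in A$. Lemma~\ref{Lball} gives $\norm{u-w}\ge1$, whence
\[
\pr{p}{w}\le\norm{u+w}-1\le\norm{u+w}+\norm{u-w}-2\le2\rho_X(\norm w).
\]
Adding two such inequalities shows that $A\in\Omega_N^{4\rho_X}(1)$. By assumption, $4\rho_X\le k\psi$ on some interval $[0,\tau_0]$, and in particular $\psi(\tau_0)>0$. For $\tau\ge\tau_0$ we have $\rho_X(\tau)\le\tau\le\tau_0\psi(\tau)/\psi(\tau_0)$. So $4\rho_X\le k\psi$ everywhere once $k$ is enlarged. \qed

\medskip
\noindent\textbf{Proof of $1\Rightarrow2$.}
The set $A=\{x:\norm{x}\ge1\}$ belongs to $\PS(1)$, since $d(x)=1-\norm x$ on $U=\{x:0<\norm x<1\}$. By \eqref{near}, $-Jx$ is a normal at each unit vector $x$. Hence \eqref{hyp} gives, for nearby unit vectors $x,y$,
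\[
1-\pr{Jx}{y}\le\pr{Jx-Jy}{x-y}\le k\psi(\norm{x-y}).
\]
Let $\norm w=\tau$ be small and take $y=(x+w)/\norm{x+w}$. Then $\norm{x-y}\le2\tau$, and multiplication by $\norm{x+w}\le2$ yields
\[
\norm{x+w}-1-\pr{Jx}{w}\le2k\psi(2\tau).
\]
Averaging over $\pm w$, we obtain $\rho_X(\tau)\le2k\psi(2\tau)$. By Theorem~\ref{KM}(ii), $\rho_X(2\tau)\le4K\rho_X(\tau)\le8Kk\,\psi(2\tau)$ for small $\tau$. \qed

\section{Proof of $2\Rightarrow1$ in Theorem \ref{T2}}\label{Ssuf}

Since $\psi=O(\delta_X)$ at zero and $\delta_X$ is positive and nondecreasing on $(0,2]$, there is $k>0$ with $k\psi\le\delta_X$ on $[0,2]$. Fix $A\in\Omega_N^{k\psi}(1)$.

\medskip
\noindent\textbf{Auxiliary result.}

\begin{lemma}\label{Lcauchy}
If $u_n\to u\in U$ and $x_n\in P_A(u_n)$, then $(x_n)$ converges.
\end{lemma}

\begin{proof}
We may assume that $u_n\notin A$. Put $r=d(u)\in(0,1)$, $v_n=(u_n-x_n)/d(u_n)$ and $p_n=Jv_n$. Then $x_n=u-rv_n+o(1)$, and $p_n$ is a unit normal at $x_n$ by \eqref{near}. Write $\sigma=\norm{v_n-v_m}$. As $n,m\to\infty$, inequality \eqref{hyp} and the Lipschitz property of $\psi$ give
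\[
r\pr{p_n-p_m}{v_n-v_m}\le k\psi(r\sigma)+o(1)\le r\delta_X(\sigma)+o(1).
\]
On the other hand,
\[
\pr{p_n-p_m}{v_n-v_m}=4-\pr{p_n+p_m}{v_n+v_m}\ge4-2\norm{v_n+v_m}\ge4\delta_X(\sigma).
\]
Therefore $\delta_X(\sigma)\to0$, so $\sigma\to0$. Thus $(v_n)$ converges, and so does $(x_n)$.
\end{proof}

\noindent\textbf{Proof of the implication.}
By Theorem~\ref{KS}, sequences as in Lemma~\ref{Lcauchy} exist for every $u\in U$, and the limit of $(x_n)$ lies in $P_A(u)$. Interlacing two such sequences shows that the limit depends only on $u$. Hence the metric projection is a single-valued continuous map $P$ on $U$. For $w$ near $u$,
\begin{align*}
d(w)-d(u)&\ge\norm{w-Pw}-\norm{u-Pw}\ge\pr{J(u-Pw)}{w-u},\\
d(w)-d(u)&\le\norm{w-Pu}-\norm{u-Pu}\le\pr{J(w-Pu)}{w-u}.
\end{align*}
Both functionals on the right tend to $J(u-Pu)$ as $w\to u$. So $d$ has the continuous derivative $d'(u)=J(u-Pu)$ on $U$. \qed

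\section{Proof of $1\Rightarrow2$ in Theorem \ref{T2}}

\noindent\textbf{Auxiliary result.}
For $f\ge0$ put $\kappa(f)=\liminf_{t\to0+}f(t)/t^2$. Theorem~\ref{KM}(i) shows that $\kappa(\delta_X)<\infty$ and $\kappa(\rho_X)>0$. If $f$ satisfies the Figiel condition, then
\begin{equation}\label{fig}
f(s)\le K\kappa(f)s^2\qquad\text{for small }s>0.
\end{equation}

\begin{lemma}\label{Ltest}
Let $\psi\in\M$, $k>0$ and $\Omega_N^{k\psi}(1)\subset\PS(1)$. Then
\[
k\,\kappa(\psi)\le32\,\kappa(\delta_X).
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa(\psi)>0$. Take any $a$ with $0<4a<k\kappa(\psi)$. Choose $\tau>0$ so that $a\tau\le\frac12$ and $k\psi(t)\ge4at^2$ on $[0,2\tau]$. Since $\psi(t)/t$ is nondecreasing,
\[
k\psi(t)\ge4at\min\{t,2\tau\}\qquad(t\ge0).
\]
Let $h$ be the even convex $C^1$ function with $h(0)=0$ and $h'(s)=a\min\{s,\tau\}$ for $s\ge0$ (Huber's function). We have $|h'|\le\frac12$ and $|h'(s_1)-h'(s)|\le a\min\{|s_1-s|,2\tau\}$. By the mean value theorem,
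\begin{equation}\label{breg}
h(s_1)-h(s)-h'(s)(s_1-s)\le\tfrac14k\psi(|s_1-s|).
\end{equation}

For unit functionals $f,g$ define
\[
F(z)=\pr{g}{z}-h(\pr{f}{z}),\qquad A=\{z\in X:\ F(z)\le0\}.
\]
We claim that $A\in\Omega_N^{k\psi}(1)$. The derivative $F'(z)=g-h'(\pr fz)f$ has norm at least $\frac12$. If $F(z)<0$, there are no unit normals at $z$. If $F(z)=0$, then $F'(z)$ is a normal at $z$. Moreover, every direction $w$ with $\pr{F'(z)}{w}<0$ enters $A$, so the only unit normal at $z$ is $p=F'(z)/\norm{F'(z)}$. For $z_1\in A$, inequality \eqref{breg} with $s=\pr fz$ and $s_1=\pr f{z_1}$ gives
\[
\pr{F'(z)}{z_1-z}\le F(z)+\pr{F'(z)}{z_1-z}-F(z_1)\le\tfrac14k\psi(\norm{z_1-z}).
\]
Hence $\pr{p}{z_1-z}\le\frac12k\psi(\norm{z_1-z})$. Adding two such inequalities proves the claim. By hypothesis, $A\in\PS(1)$.

Now let $x\ne\pm y$ lie in the closed unit ball, and choose
\[
u=\frac{x+y}{\norm{x+y}},\qquad g=Ju,\qquad f=J(y-x).
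\]
Since $g=F'(0)$ is a normal at $0$, Lemma~\ref{Lball} shows that the open unit ball centred at $u$ misses $A$. So $F\ge0$ on its closure, in particular at $u-x$ and $u-y$. As $h$ is even, this says that
\[
1-\pr gx\ge h(\pr{f}{u-x}),\qquad 1-\pr gy\ge h(\pr{f}{y-u}).
\]
Averaging and using the convexity of $h$, we get
\[
1-\tfrac12\norm{x+y}\ge h\bigl(\tfrac12\norm{y-x}\bigr).
\]
For $x=\pm y$ this inequality is trivial, because $h(s)\le|s|/2$. Thus $\delta_X(t)\ge h(t/2)=at^2/8$ for small $t$. It remains to let $a$ increase to $k\kappa(\psi)/4$.
\end{proof}

\noindent\textbf{Proof of the implication.}
Let $\psi\in\M_2$ satisfy statement 1. By \eqref{fig}, Lemma~\ref{Ltest} and the finiteness of $\kappa(\delta_X)$, for small $s$ we have
\[
\psi(s)\le K\kappa(\psi)s^2\le\frac{32K}{k}\,\kappa(\delta_X)s^2\le\frac{64K}{k}\,\delta_X(s).
\]
This is statement 2. \qed

\subsection{Proof of Theorem \ref{T3}}
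Theorem~\ref{T1} and Lemma~\ref{Ltest} provide constants $C_1,C_2$ with
\[
0<\kappa(\rho_X)\le C_1\kappa(\psi)\le C_2\kappa(\delta_X)<\infty .
\]
So $\kappa(\delta_X)>0$, which means that $t^2=O(\delta_X(t))$. Also $\kappa(\rho_X)<\infty$, which by \eqref{fig} and Theorem~\ref{KM}(ii) gives $\rho_X(t)=O(t^2)$. Parts (i) and (iii) of Theorem~\ref{KM} complete the proof. \qed

\section{The hypotheses of Theorem \ref{T2}}

This section justifies Remark~\ref{Rdiff}. The proofs above do not depend on it.

\begin{example}\label{E1}
Let $A$ consist of two points at distance $R$. Then \eqref{hyp} holds trivially for $\norm{x_1-x_2}\le R/2$, whatever $\psi$ is. But $d$ is not differentiable at the midpoint, so $A\notin\PS(R)$. With the local definition, statement 1 of Theorem~\ref{T2} therefore fails for every $\psi$, including $\psi=0$.

Something does survive. The proof of Lemma~\ref{Lcauchy} uses only pairs at distance at most $2r+o(1)$. So if $k\psi\le\delta_X$ and \eqref{hyp} holds with $k\psi$ for $\norm{x_1-x_2}\le\e$, then $A\in\PS(\min\{R,\e/2\})$.
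\end{example}

\begin{example}\label{E2}
Let $X$ be the plane with the $\ell_4$ norm, and let $\psi(t)=t^3/(1+t)^2$. Then $\psi\in\M$, and statement 2 fails because $\delta_X(t)=O(t^4)$. We show that for $k=1/25$ every $A\in\Omega_N^{k\psi}(1)$ is convex. A convex set lies in $\Omega_N^0(1)$, hence in $\PS(1)$ by Section~\ref{Ssuf}. So statement 1 holds.

First, let $p$ be a unit normal at $x$, and let $w=z-x$ with $z\in A$. We claim that
\begin{equation}\label{one}
\pr pw\le k\psi(2\norm w).
\end{equation}
(This is a variant of the argument in \cite[Section 5]{Iv}.) Assume that $\pr pw>0$. The Lipschitz function $\varphi(s)=d(x+sw)\ge0$ is then positive for small $s>0$, and $\varphi(1)=0$. So $\varphi'(\la)<0$ at some $\la\in(0,1)$, and necessarily $\varphi(\la)>0$. Put $u=x+\la w$, take $y\in P_A(u)$, and let $q=J(u-y)$. The function $s\mapsto\norm{x+sw-y}$ touches $\varphi$ from above at $\la$, so $\pr qw=\varphi'(\la)<0$. Since $\norm{y-x}\le2\la\norm w$ and $\pr{q-p}{u-y}\ge0$, we get from \eqref{hyp}
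\[
-k\psi(2\la\norm w)\le\pr{q-p}{y-x}\le\pr{q-p}{u-x}\le-\la\pr pw .
\]
The convexity of $\psi$ now gives \eqref{one}.

Next, let $x,y\in A$, $t=\norm{x-y}$, $m=(x+y)/2$ and $z\in P_A(m)$. Both $x$ and $y$ are within $t$ of $z$. If $m\notin A$, apply \eqref{one} to the normal $J(m-z)$ at $z$, with $w=x-z$ and $w=y-z$, and average. In all cases we obtain
\begin{equation}\label{mid}
d(m)\le k\psi(2t)\le\min\{0.08\,t,\ t^3\}.
\end{equation}
Let $M\le1$ be the least constant such that $d(m)\le Mt^3$ for all $x,y\in A$. Take points $x',y'\in A$ nearest to $(x+z)/2$ and $(y+z)/2$. By \eqref{mid}, each of $\norm{x-z}$, $\norm{y-z}$ and $\norm{x'-y'}$ is at most $0.6\,t$. So $(x'+y')/2$ is within $M(0.6\,t)^3$ of both $A$ and $(m+z)/2$, and
\[
\tfrac12d(m)\le d\bigl(\tfrac12(m+z)\bigr)\le2M(0.6\,t)^3 .
\]
Hence $M\le0.864\,M$, so $M=0$ and the closed set $A$ is convex.

The quantity $d(m)$ is the one measured by the modulus of nonconvexity of Balashov and Repov\v{s} \cite{BR}, who pointed out that this modulus should be at least quadratic for nonconvex sets.
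\end{example}

\end{document}
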